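\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[On the Micallef--Moore condition]{On the Micallef--Moore condition for minimal two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Micallef and Moore proved that every minimal two-sphere in a manifold of positive isotropic curvature is unstable. We determine all the lower curvature conditions which have this consequence. More precisely, for every $n\ge 4$ we prove: \vspace{2mm}

(i) Let $C$ be an open $O(n)$-invariant cone of curvature operators which is preserved by adding nonnegative operators. Either $C$ is contained in the cone of positive isotropic curvature, or $S^n$ has a metric with curvature in $C$ which contains a strictly stable totally geodesic two-sphere. \vspace{2mm}

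(ii) For every real $k>2$, the sphere $S^n$ has a metric with positive sectional curvature and $k$-positive curvature operator which contains a strictly stable totally geodesic two-sphere. For $k=2$ there is no such metric.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{mm}, M. Micallef and J. D. Moore introduced positive isotropic curvature and showed that it forces every nonconstant harmonic map $S^2\to M^n$ to have Morse index at least $\frac{n-3}{2}$. It follows that a closed simply connected manifold with this curvature is a homotopy sphere. The index bound has recently been improved to the sharp value $n-3$ by T.-K. A. Chow and Y. Wang \cite{cw}, and the closed manifolds with positive isotropic curvature are now classified in all dimensions \cite{bt}, \cite{cw}.

Can the hypothesis of the instability theorem be weakened? The basic test case is that of $k$-positive curvature operators. A $2$-positive operator has positive isotropic curvature, and a closed manifold with $2$-positive curvature operator is diffeomorphic to a space form \cite{bw}. For $k\le\lceil n/2\rceil$, P. Petersen and M. Wink \cite{pw} proved that $k$-positivity forces the Betti numbers $b_1,\dots,b_{n-1}$ to vanish (see \cite{wink} for a recent improvement), and they asked whether a simply connected manifold of this kind can have torsion in its homology. An instability theorem under $k$-positivity would give $\pi_2=0$. The standard stable sphere $\C P^1\subset\C P^{n/2}$ is no obstruction to such a theorem when $n\geq 5$, since it owes its existence to the second Betti number. In this article we show that no weakening of the hypothesis is possible.

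We regard an algebraic curvature operator $R$ as a symmetric endomorphism of $\wedge^2\R^n$ satisfying the first Bianchi identity. We write $e_{ij}=e_i\wedge e_j$ and $R_{ijkl}=\langle R(e_{ij}),e_{kl}\rangle$, so that $R_{ijij}$ is a sectional curvature. The cone $C_{iso}$ of positive isotropic curvature is defined by
$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}>0$$
for all orthonormal $4$-frames. A {\bf lower curvature condition} is a nonempty open $O(n)$-invariant cone $C$ of algebraic curvature operators such that
$$R\in C,\ \ R'\ge R\ \ \Longrightarrow\ \ R'\in C .$$
Here $R'$ is an algebraic curvature operator, and $R'\ge R$ means that $R'-R$ is positive semidefinite. We do not assume that $C$ is convex. Such a cone contains every positive definite curvature operator, since the latter dominates a small multiple of any given element of $C$. Positivity of the scalar, Ricci, intermediate Ricci, sectional, complex sectional or isotropic curvature is a lower curvature condition. So is $k$-positivity, which for the eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $R$ means
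$$\lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}>0.$$

A minimal two-sphere is a nonconstant harmonic map of $S^2$. It is {\it stable} if the second variation of its energy is nonnegative. An embedded one is {\it strictly stable} if the second variation of area is positive on every nonzero normal field. A strictly stable totally geodesic two-sphere is stable: the second variation of energy splits into a normal part, equal to that of area, and a tangential part, which is nonnegative because the identity map of $S^2$ minimizes energy in its homotopy class.

\begin{thm}\label{main}
Let $n\ge4$ and let $C$ be a lower curvature condition. \vspace{2mm}

(i) If $C\subset C_{iso}$, then no Riemannian manifold with curvature in $C$ contains a stable minimal two-sphere. \vspace{2mm}

(ii) If $C\not\subset C_{iso}$, then $S^n$ has a Riemannian metric with curvature in $C$ which contains an embedded, totally geodesic, strictly stable two-sphere.
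\end{thm}

Part (i) is the theorem of Micallef and Moore. Our contribution is its converse (ii). Note that no partial index estimate survives outside $C_{iso}$: by \cite{cw}, the lowest possible index drops at once from at least $n-3$ to $0$.

\begin{cor}\label{kpos}
Let $n\ge 4$ and $2<k\le\binom n2$. Then $S^n$ has a metric with positive sectional curvature and $k$-positive curvature operator which contains a strictly stable totally geodesic two-sphere. There is no such metric for $k=2$.
\end{cor}

The metrics are obtained from our second result, which describes the curvature that can occur along a totally geodesic two-sphere. Let $\Sigma\subset M$ be a totally geodesic surface with Gauss curvature $K$ and orthonormal frame $e_1,e_2$. Let $F$ be the curvature of its normal connection, and identify $F(e_1,e_2)$ with a normal bivector by $\langle F(e_1,e_2),u\wedge v\rangle=\langle F(e_1,e_2)v,u\rangle$. The equations of Gauss, Codazzi and Ricci state that along $\Sigma$
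\begin{equation}\label{gcr}
R(e_{12})=K\,e_{12}+F(e_1,e_2).
\end{equation}
For a positively curved two-sphere with trivial normal bundle this is the only constraint.

\begin{thm}\label{real}
Let $n\ge 4$ and let $C$ be a lower curvature condition. Let $\Sigma=(S^2,g_\Sigma)$ have Gauss curvature $K>0$, and let $\nabla$ be any metric connection on $N=\Sigma\times\R^{n-2}$. Let $T$ be a smooth field of algebraic curvature operators on $T\Sigma\oplus N$ which takes values in $C$ and satisfies \eqref{gcr}.

Then $S^n$ has a metric with curvature in $C$ which contains $\Sigma$ as a totally geodesic submanifold, with normal bundle $(N,\nabla)$ and with ambient curvature operator $T$ along $\Sigma$.
\end{thm}

The stability in Theorem \ref{main} comes from the holonomy of the normal connection. Holonomy also lies behind the stable minimal submanifolds of Berger spheres studied by F. Torralbo and F. Urbano \cite{tu}, although Berger spheres with short fibres have positive curvature operator and so contain no stable two-spheres. On a two-sphere all holonomy has to be produced by curvature. The point of our construction is that this costs only an arbitrarily small violation of positive isotropic curvature. \vspace{2mm}

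{\bf Note:} Our examples are metrics on $S^n$, and they do not answer the question of Petersen and Wink on torsion. They show that it cannot be answered by proving that all minimal two-spheres are unstable.

\section{Totally geodesic spheres with prescribed curvature}

This section contains the proof of Theorem \ref{real}. Put $q=n-2$. Let $y$ be the fibre coordinate on $N=\Sigma\times\R^q$, let $r=|y|$, and identify $\Sigma$ with $\{y=0\}$. Write $\nabla=d+A$ with $A$ an $\mathfrak{so}(q)$-valued $1$-form on $\Sigma$. Indices $i,j$ are tangential and $a,b,c,d$ are normal.

For a symmetric endomorphism $H$ put $H^{\wedge}(v\wedge w)=Hv\wedge w+v\wedge Hw$. If $g$ has curvature operator $R$, then $e^{2u}g$ has curvature operator
\begin{equation}\label{conf}
e^{-2u}(R+H^\wedge),\qquad H=-\Hess u+du\otimes du-\tfrac12|du|^2g .
\end{equation}
Along $\Sigma$, let $\Pi$ be the orthogonal projection onto $N$. Then $\Pi^\wedge$ annihilates $e_{12}$, and $\Pi^\wedge\ge1$ on $e_{12}^\perp$.

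We need the following case of the local flexibility theorem of C. B\"ar and B. Hanke \cite{bh}, which goes back to Gromov.

\begin{lem}\label{flex}
Let $C$ be an open $O(n)$-invariant set of curvature operators, let $(M,g)$ have curvature in $C$, and let $\Sigma\subset M$ be a compact submanifold. Let $g'$ be a metric near $\Sigma$ with the same $1$-jet as $g$ at each point of $\Sigma$. Suppose that $(1-t)R_g+tR_{g'}\in C$ along $\Sigma$ for all $t\in[0,1]$. Then $M$ has a metric with curvature in $C$ which equals $g'$ near $\Sigma$ and equals $g$ outside any prescribed neighbourhood of $\Sigma$.
\end{lem}

Indeed, the metrics $(1-t)g+tg'$ have a fixed $1$-jet along $\Sigma$, and their curvature there is $(1-t)R_g+tR_{g'}$. They therefore form a path of solutions, near $\Sigma$, of an open second order relation. The theorem of \cite{bh} extends such a path to a path of global solutions, after shrinking the neighbourhood. \vspace{2mm}

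Let $g_A=g_\Sigma+|dy+Ay|^2$. For this metric $\Sigma$ is totally geodesic, with normal connection $\nabla$. Its curvature operator $R_A$ along $\Sigma$ therefore satisfies \eqref{gcr}.

\begin{lem}\label{jet}
There is a metric near $\Sigma$ which has the same $1$-jet as $g_A$ along $\Sigma$ and whose curvature operator along $\Sigma$ is $T$.
\end{lem}

\noindent{\bf Proof:} The algebraic curvature operator $D=T-R_A$ annihilates $e_{12}$. Thus $D_{ijab}=0$, the components with at least three tangential indices vanish, and $D_{iajb}=D_{ibja}$ by the Bianchi identity. Define a symmetric tensor $h$ on $N$ by
$$h_{ij}=-D_{iajb}y^ay^b,\qquad h_{ia}=-\tfrac23D_{ibac}y^by^c,\qquad h_{ab}=-\tfrac13D_{acbd}y^cy^d,$$
with summation over repeated indices. It vanishes to second order along $\Sigma$. Adding $h$ to $g_A$ therefore changes $R_{\alpha\beta\gamma\delta}$ along $\Sigma$ by
$$\tfrac12\bigl(\partial_\beta\partial_\gamma h_{\alpha\delta}+\partial_\alpha\partial_\delta h_{\beta\gamma}-\partial_\alpha\partial_\gamma h_{\beta\delta}-\partial_\beta\partial_\delta h_{\alpha\gamma}\bigr),$$
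and only the terms with two normal derivatives survive. The change is zero if $\alpha$ and $\beta$ are both tangential. For the indices $iajb$ it is $\frac12(D_{iajb}+D_{ibja})=D_{iajb}$. For $iabc$ it is $\frac13(2D_{iabc}-D_{ibca}-D_{icab})=D_{iabc}$. For $abcd$ it is $D_{abcd}$, as in the expansion of a metric in normal coordinates. Hence $g_A+h$ is the required metric. \hfill$\square$ \vspace{2mm}

The normal connection belongs to the $1$-jet of the metric, so Lemma \ref{flex} cannot change it. We switch it on by a logarithmic cutoff, in the spirit of \cite{bh}, and absorb the resulting unbounded error in the curvature of the normal discs. Put
$$g_\lambda=e^{-\lambda r^2}(g_\Sigma+|dy|^2).$$
Here and in Section 3, $\eta:\R\to[0,1]$ is a fixed smooth function with $\eta=0$ on $(-\infty,0]$, $\eta=1$ on $[1,\infty)$ and $0\le\eta'\le2$.

\begin{lem}\label{twist}
There is a $\lambda_0$, depending only on $g_\Sigma$ and $A$, with the following property. For every $\lambda\ge\lambda_0$ and all sufficiently small $r_0>0$, there is a metric on $N$ which equals $g_\lambda$ for $r\ge r_0$, has positive curvature operator for $r\le r_0$, and near $\Sigma$ equals
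$$e^{-\lambda r^2}\bigl(g_\Sigma+\kappa^2|dy+Ay|^2\bigr)$$
for a constant $\kappa$ with $1\le\kappa^2\le5$.
\end{lem}

\noindent{\bf Proof:} The letter $c$ will denote constants which are independent of $\lambda$, of $r_0\le1$, and of the large parameter $L$ introduced below. Fix a smooth nonincreasing function $p:\R\to[0,\frac14]$ with $p=0$ on $[3,\infty)$, and with $p\ge\frac1{10}$ and $p'\le-\frac1{10}$ on $[1,2]$. Let $s=\log(r_0/r)$. For functions of $r$, a dot denotes $d/ds$ and a prime denotes $d/dr$. Define
$$\chi=\eta\Bigl(\frac sL-1\Bigr),\qquad \psi=\frac1L\int_0^s\eta(\sigma)\,p\Bigl(\frac\sigma L\Bigr)d\sigma,$$
$$\hat g=g_\Sigma+e^{2\psi}|dy+\chi Ay|^2 .$$
We have $\chi=\psi=0$ for $r\ge r_0$. For $s\ge3L$, the function $\psi$ is constant and $\chi=1$. Moreover $0\le\psi\le\frac34$, so that $1\le e^{2\psi}\le5$, and $0\le\dot\psi\le\frac14$. The function $\mu=|\chi'|+r|\chi''|$ is supported in $L\le s\le2L$ and satisfies
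\begin{equation}\label{mu}
\mu\le\frac c{Lr}.
\end{equation}
We take $L$ so large that $r\mu\le1$ and $L\ge4r_0^{-2}$. It remains to show that $e^{-\lambda r^2}\hat g$ has positive curvature operator for $r\le r_0$.

The projection $(N,\hat g)\to\Sigma$ is a Riemannian submersion. Cover $\Sigma$ by finitely many local orthonormal frames $e_1,e_2$ and write $A_i=A(e_i)$. The fields
$$E_i=e_i-\chi\,(A_iy)^a\partial_a,\qquad E_a=e^{-\psi}\partial_a$$
form an orthonormal frame for $\hat g$, and $E_ir=0$. One computes
$$[E_i,E_a]=\Bigl(\chi\,(A_i)_{ba}+\frac{\chi'}r\,y^a(A_iy)^b\Bigr)E_b,$$
$$[E_1,E_2]^{\rm vert}=-e^\psi\bigl((\chi\,dA+\chi^2A\wedge A)(e_1,e_2)\,y\bigr)^bE_b .$$
Let $\cT$ and $\cA$ be O'Neill's tensors. Since $A_i$ is skew, the components of $\cT$ are, up to sign, the symmetrizations in $a,b$ of $\chi'r^{-1}y^a(A_iy)^b$. The components of $\cA$ are, up to sign, half those of $[E_1,E_2]^{\rm vert}$. By the Koszul formula, the connection coefficients of the frame are bounded by $c$ for differentiation in a horizontal direction and by $c/r$ for differentiation in a vertical one. Hence, for a horizontal unit vector $X$ and a vertical unit vector $U$,
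$$|\cT|+|\nabla_X\cT|+|\nabla_U\cA|\le c,\qquad|\cA|+|\nabla_X\cA|\le cr,\qquad|\nabla_U\cT|\le c\mu .$$
In O'Neill's formulas for the curvature \cite[9.28]{besse}, vertical derivatives of $\cT$ occur only in the components with three vertical indices and one horizontal index. Decompose a bivector as $\xi=\xi_0+\xi_1+\xi_2$, according to the number of vertical factors, and put $\xi'=\xi_1+\xi_2$. Writing $R^F$ for the curvature operator of the fibres, we obtain
\begin{equation}\label{oneill}
\langle\hat R\xi,\xi\rangle\ge(K-cr^2)|\xi_0|^2+\langle R^F\xi_2,\xi_2\rangle-c\mu|\xi_1||\xi_2|-c|\xi||\xi'| .
\end{equation}

The fibre metric is $e^{2\psi}|dy|^2$. The eigenvalues of $R^F$ are
$$-\frac{e^{-2\psi}\ddot\psi}{r^2}\qquad\text{and}\qquad\frac{e^{-2\psi}\dot\psi(2-\dot\psi)}{r^2},$$
on the planes containing $\partial_r$ and on the planes orthogonal to $\partial_r$ respectively. For $0\le s\le1$ we have $\ddot\psi\le\frac1{2L}$ and $r\ge r_0/e$, so $R^F\ge-1$. For $s\ge1$ we have $R^F\ge0$. For $L\le s\le2L$ we have
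$$R^F\ge\frac1{50L^2r^2},$$
and \eqref{mu} then gives $c\mu|\xi_1||\xi_2|\le\langle R^F\xi_2,\xi_2\rangle+c|\xi_1|^2$, with a new constant on the right. Let $K_0=\min K$. If $r_0$ is small, \eqref{oneill} now yields
\begin{equation}\label{hat}
\langle\hat R\xi,\xi\rangle\ge\tfrac12K_0|\xi_0|^2-c_1|\xi'|^2\qquad\text{for } r\le r_0,
\end{equation}
where $c_1$ is independent of $\lambda$, $r_0$ and $L$.

Finally we apply \eqref{conf} with $u=-\lambda r^2/2$. Since $E_ir=0$, the horizontal block of $\Hess_{\hat g}(r^2/2)$ vanishes. Its mixed block is bounded by $cr|\cT|\le cr$. Its vertical block is the Hessian along the fibres, whose eigenvalues $e^{-2\psi}(1\pm\dot\psi)$ are at least $\frac1{10}$. Also $|du|^2\le\lambda^2r^2$. Consequently
$$\langle H^\wedge\xi,\xi\rangle\ge\frac\lambda{10}|\xi'|^2-c(\lambda r+\lambda^2r^2)|\xi|^2 .$$
Set $\lambda_0=10(c_1+K_0)$. If $\lambda\ge\lambda_0$ and $c(\lambda r_0+\lambda^2r_0^2)\le K_0/4$, this inequality and \eqref{hat} show that $\hat R+H^\wedge\ge K_0/4$ for $r\le r_0$. \hfill$\square$ \vspace{3mm}

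\noindent{\bf Proof} (of Theorem \ref{real}): By the solution of the Weyl problem \cite{nir}, $\Sigma$ is isometric to the boundary of a smooth convex body in $\R^3$ with positive principal curvatures. We may assume that the origin is an interior point. Rounding off the square of the gauge function near the origin, we get a smooth function $\Phi$ with positive definite Hessian such that $\Sigma=\{\Phi=1\}$. The hypersurface
$$M=\{(x,z)\in\R^3\times\R^q:\ \Phi(x)+|z|^2=1\}$$
is diffeomorphic to $S^n$. It has positive principal curvatures, and so has positive curvature operator. The surface $\Sigma=\{z=0\}$ is totally geodesic in $M$, and the fields $\partial/\partial z^a$ form a parallel normal frame. Use this frame and the normal exponential map to identify a neighbourhood of $\Sigma$ in $M$ with a neighbourhood of $\Sigma$ in $N$. The metric of $M$ is then $g_\Sigma+|dy|^2+O(r^2)$.

Let $D=T-R_A$ as before, and fix $\lambda\ge\max(\lambda_0,\,5\max_\Sigma\|D\|)$. The metric $g_\lambda$ has the same $1$-jet along $\Sigma$ as the metric of $M$. By \eqref{conf}, its curvature operator there is positive, with eigenvalues $K$, $\lambda$ and $2\lambda$. Lemma \ref{flex}, applied to the convex cone of positive operators, gives a metric on $M$ with positive curvature operator which equals $g_\lambda$ near $\Sigma$. We modify it inside this neighbourhood by Lemma \ref{twist} and replace the coordinate $y$ by $\kappa y$. The result is a metric $g$ on $M$ with positive curvature operator such that, near $\Sigma$,
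$$g=e^{-\lambda'r^2}g_A,\qquad\lambda'=\lambda/\kappa^2\ge\max_\Sigma\|D\| .$$
Along $\Sigma$ we have $R_g=R_A+\lambda'\Pi^\wedge$. Both $D$ and $\Pi^\wedge$ annihilate $e_{12}$, so
$$R_g-T=\lambda'\Pi^\wedge-D\ge0 .$$
Every operator on the segment from $R_g$ to $T$ therefore dominates $T$, and belongs to $C$. A second application of Lemma \ref{flex}, with $g'$ the metric of Lemma \ref{jet}, completes the proof. \hfill$\square$

\section{A connection with positive index form}

We next construct the normal connection. Suppose that a connection on a plane bundle over a surface has curvature density $b$. The form $\int|\nabla V|^2-b|V|^2$ is then a $\bar\partial$-energy, whose zero modes are the holomorphic sections. This is the identity used in \cite{mm}, and in the theory of the Pauli operator \cite{ac}. We show that it is enough to replace $b$ by $(1-\eps)b$, even at the price of a potential of order $\eps b$ in all the other directions. The curvature will be placed at the ends of long conformal necks, along which the holonomy gives a Hardy inequality of the type found by Laptev and Weidl \cite{lw}.

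In this section $S^2$ is the Riemann sphere. The integrals below depend only on its conformal structure.

\begin{lem}\label{conn}
Let $q\ge2$ and $m\ge1$. There exist a number $0<\eps\le\frac1{2m}$, a metric connection $\nabla$ on $S^2\times\R^q$, finitely many disjoint closed discs $B\subset S^2$ with a two-plane $W_B\subset\R^q$ for each of them, and a smooth $2$-form $\beta\ge0$ supported in the interiors of the discs, such that the following hold.

(a) $\int\beta<\pi$.

(b) The connection is flat outside the discs. On $B$ its curvature is $\beta\,J_B$, where $J_B$ is a rotation by a right angle on $W_B$ and is zero on $W_B^\perp$.

(c) Let $P$ and $P^\perp$ denote, on $B$, the projections onto $W_B$ and $W_B^\perp$. Then
$$Q(V)=\int|\nabla V|^2\,dA-\int\bigl((1-\eps)|PV|^2+2m\eps|P^\perp V|^2\bigr)\beta$$
is positive for every smooth section $V\ne0$.
\end{lem}

\noindent{\bf Proof:} Put $\delta=\frac1{4q}\le\frac18$. For $j=1,\dots,q-1$, let $W_j$ be the plane spanned by the $j$-th and $(j+1)$-st coordinate vectors. Let $J_j$ be a rotation by a right angle on $W_j$, extended by zero. Choose disjoint closed round discs $U_1,\dots,U_{q-1}\subset\C$. In the interior of $U_j$ choose two disjoint closed round discs $B_j^\pm$, with centres $p_j^\pm$. On each of these use the conformal coordinates $(t,\theta)\in(-\infty,0]\times S^1$ given by $z-p_j^\pm=\rho\, e^{t+i\theta}$, where $\rho$ is the radius.

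There is a closed $1$-form $\alpha_j$ on $S^2\setminus\{p_j^+,p_j^-\}$ which is supported in the interior of $U_j$ and equals $\pm d\theta$ on a neighbourhood of $B_j^\pm$. It is obtained by adding an exact form to $d\arg\frac{z-p_j^+}{z-p_j^-}$. Let $\Sigma_0$ be the complement of the interiors of all the $B_j^\pm$. On $\Sigma_0$ put
$$\nabla=d+\delta\sum_j\alpha_jJ_j .$$
This connection is flat, since the $\alpha_j$ have disjoint supports. A parallel section over $\Sigma_0$ is constant outside $\bigcup U_j$. Its value there is fixed by each holonomy $\exp(2\pi\delta J_j)$, so it is orthogonal to every $W_j$ and therefore vanishes. By Rellich's theorem and the trace inequality, there is a $c_0>0$ such that
\begin{equation}\label{gap}
\int_{\Sigma_0}|\nabla V|^2\,dA\ge c_0\int_{\partial\Sigma_0}|V|^2\,d\theta
\end{equation}
for all $V$.

Let $\ell\ge1$ be a large number and set
$$\eps=4e^{-2\delta\ell},\qquad a(t)=\delta\,\eta(t+\ell+1).$$
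On $B=B_j^\pm$ put $W_B=W_j$ and $J_B=\pm J_j$, and define
$$\nabla=d+a(t)J_B\,d\theta,\qquad\beta=a'(t)\,dt\wedge d\theta .$$
This extends $\nabla$ smoothly to $S^2$, and (b) holds. So does (a), because $\int\beta=4\pi(q-1)\delta<\pi$. Note that $a'$ is supported in $[-\ell-1,-\ell]$, that $a'\le\frac14$, and that $\int a'\,dt=\delta$. We fix $\ell$ so large that
\begin{equation}\label{choice}
2m\eps\le1,\qquad4m\eps\delta(\ell+1)\le\tfrac12,\qquad4m\eps\delta\le\tfrac12c_0 .
\end{equation}
This is possible since $c_0$ does not depend on $\ell$.

To prove (c), we estimate the contribution of a disc $B$ to $Q(V)$. It is the sum of a term involving $PV$ and a term involving $P^\perp V$. All integrals in $t$ are over $(-\infty,0]$ unless limits are shown.

Identify $W_B$ with $\C$ so that $J_B=-i$, and write $PV=\sum_kv_k(t)e^{ik\theta}$. The contribution of $PV$ is $2\pi\sum_kQ_k$, where
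$$Q_k=\int|v_k'|^2+\bigl((k-a)^2-(1-\eps)a'\bigr)|v_k|^2\,dt .$$
For $k\ne0$ we have $(k-a)^2\ge\frac14\ge a'$, and so $Q_k\ge\int|v_k'|^2dt$. For $k=0$ write $v=v_0$ and $G=\int|v'+av|^2dt$. An integration by parts gives
\begin{equation}\label{square}
Q_0=G+\eps\int a'|v|^2\,dt-\delta|v(0)|^2 .
\end{equation}
Let $f$ be a primitive of $a$. For $t\in[-\ell-1,-\ell]$ we have
$$v(0)=e^{f(t)-f(0)}v(t)+\int_t^0e^{f(\sigma)-f(0)}(v'+av)(\sigma)\,d\sigma .$$
Here $f(0)-f(t)\ge\delta\ell$ and $\int_t^0e^{2f(\sigma)-2f(0)}d\sigma\le\frac1{2\delta}+1$. By the Cauchy--Schwarz inequality and $(x+y)^2\le4x^2+\frac43y^2$,
$$\delta|v(0)|^2\le4\delta e^{-2\delta\ell}|v(t)|^2+\tfrac43\bigl(\tfrac12+\delta\bigr)G\le\delta\eps|v(t)|^2+\tfrac56G .$$
Averaging in $t$ with the weight $a'/\delta$ and substituting in \eqref{square}, we find that $Q_0\ge G/6$.

Now let $w=P^\perp V$, so that $\nabla w=dw$. For $t$ in the support of $a'$ and each $\theta$,
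$$|w(t,\theta)|^2\le2|w(0,\theta)|^2+2(\ell+1)\int|\partial_tw|^2\,dt .$$
By \eqref{choice}, the contribution of $w$ is therefore at least
$$\frac12\iint|\partial_tw|^2\,dt\,d\theta-\frac{c_0}2\int_{\partial B}|w|^2\,d\theta .$$

Adding these estimates over the discs and using \eqref{gap}, we get
$$Q(V)\ge\frac12\int_{\Sigma_0}|\nabla V|^2\,dA\ge0 .$$
Suppose that $Q(V)=0$. Then $V$ is parallel on $\Sigma_0$ and so vanishes there. On each disc the nonnegative terms above vanish as well, so $\partial_tw=0$, $v_0'+av_0=0$, and $v_k'=0$ for $k\neq0$. Since the boundary values are zero, $V=0$. \hfill$\square$

\section{Stable two-spheres}

We now deduce Theorem \ref{main} and Corollary \ref{kpos}. For an algebraic curvature operator $R$ on $\R^n$, let $S(R)$ be the symmetric endomorphism of ${\rm span}(e_3,\dots,e_n)$ given by
$$S(R)_{ab}=R_{1a1b}+R_{2a2b}.$$
If $e_1,e_2$ are tangent to a totally geodesic surface, the second variation of its area is $\int|\nabla V|^2-\langle S(R)V,V\rangle$. Let $P$ and $P^\perp$ be the projections onto ${\rm span}(e_3,e_4)$ and ${\rm span}(e_5,\dots,e_n)$. The next lemma is the only place where the hypothesis $C\not\subset C_{iso}$ is used.

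\begin{lem}\label{alg}
Let $C\not\subset C_{iso}$ be a lower curvature condition. There is an $m\ge1$ such that, for every $0<\eps\le\frac1{2m}$, some $R_\eps\in C$ satisfies
$$R_\eps(e_{12})=2e_{12}+e_{34},\qquad S(R_\eps)=(1-\eps)P+2m\eps P^\perp .$$
\end{lem}

\noindent{\bf Proof:} The bivectors
$$\phi_0^\pm=\frac{e_{12}\pm e_{34}}{\sqrt2},\qquad\phi_1^\pm=\frac{e_{13}\mp e_{24}}{\sqrt2},\qquad\phi_2^\pm=\frac{e_{14}\pm e_{23}}{\sqrt2}$$
form orthonormal bases of $\wedge^\pm\R^4$. A symmetric operator supported on $\wedge^2\R^4$ satisfies the Bianchi identity exactly when its traces on $\wedge^+$ and $\wedge^-$ agree. The isotropic curvature of the frame $e_1,\dots,e_4$ is twice the trace of $R$ on the plane $E={\rm span}(\phi_1^+,\phi_2^+)$. Since $C$ is an open invariant cone not contained in $C_{iso}$, it contains an operator $R$ whose compression $R_E$ to $E$ has trace $-2$.

Let $Y$ be the orthogonal projection onto the span of $e_{12}$, $e_{34}$ and all $e_{ij}$ with $i<j$ and $j\ge5$. Put
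$$Z=2\phi_0^+\otimes\phi_0^++\phi_1^-\otimes\phi_1^-+\phi_2^-\otimes\phi_2^-,\qquad X=\bigl(R_E+\tfrac12{\rm id}_E\bigr)+\phi_0^+\otimes\phi_0^+,$$
where the term in brackets is extended by zero. These are three algebraic curvature operators, and $Y,Z\ge0$. Direct calculation gives
\begin{align*}
X(e_{12})&=\tfrac12(e_{12}+e_{34}),&Y(e_{12})&=e_{12},&Z(e_{12})&=e_{12}+e_{34},\\
S(X)&=-\tfrac12P,&S(Y)&=2P^\perp,&S(Z)&=P .
\end{align*}
The kernel of $Y+Z$ is $E$, and $Y+Z\ge1$ on $E^\perp$. The compression of $X-R$ to $E$ is $\frac12{\rm id}_E$. Hence $X+m(Y+Z)-R$ is positive definite for some large $m\ge 1$, and so $X+m(Y+Z)\in C$. For $0<\eps\le\frac1{2m}$ define
$$R_\eps=\eps\bigl(X+m(Y+Z)\bigr)+\bigl(1-\eps(m+\tfrac12)\bigr)Z+(1-\eps m)\,e_{12}\otimes e_{12}.$$
The last two terms are nonnegative curvature operators, so $R_\eps\in C$. The two identities follow from the table above. \hfill$\square$ \vspace{3mm}

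\noindent{\bf Proof} (of Theorem \ref{main}): Part (i) follows from the index estimate of \cite{mm}. For (ii), let $m$ be given by Lemma \ref{alg}. Let $\eps$, $\nabla$ and $\beta$ be given by Lemma \ref{conn} for this $m$ and $q=n-2$.

We first choose the metric on $\Sigma=S^2$. Let $g_0$ be the round metric of curvature $1$ and put $\gamma=1-\frac1{2\pi}\int\beta>0$. The form $2\beta+\gamma\,dA_0$ has integral $4\pi$, so there is a smooth function $u$ with
$$(1-\Delta_0u)\,dA_0=2\beta+\gamma\,dA_0 .$$
Put $g_\Sigma=e^{2u}g_0$ and write $\beta=b\,dA$ with respect to this metric. Its Gauss curvature satisfies $K>2b\ge0$.

The form $Q$ belongs to a self-adjoint elliptic operator, and by Lemma \ref{conn}(c) the first eigenvalue of this operator is positive. Choose $\tau>0$ such that
\begin{equation}\label{tau}
Q(V)\ge3\tau\int|V|^2\,dA\qquad\text{for all }V.
\end{equation}

On each disc $B$ choose a smooth oriented orthonormal frame $e_1,e_2$ of $T\Sigma$. Choose also an orthonormal basis $e_3,\dots,e_n$ of $\R^q$ such that $e_3,e_4$ span $W_B$. By Lemma \ref{conn}(b) we can order $e_3,e_4$ so that $F(e_1,e_2)=b\,e_{34}$. Using these frames, define
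$$T=b\,R_\eps+(K-2b)\,e_{12}\otimes e_{12}+\tau\,({\rm id}-e_{12}\otimes e_{12}).$$
The first term is supported in the interiors of the discs, and the other two do not depend on the frames. Thus $T$ is a smooth field of algebraic curvature operators on all of $\Sigma$. The sum of the last two terms is positive definite. Hence $T\in C$, both where $b>0$ and where $b=0$. Moreover
$$T(e_{12})=K\,e_{12}+b\,e_{34},\qquad S(T)=b\bigl((1-\eps)P+2m\eps P^\perp\bigr)+2\tau\,{\rm id} .$$
The first identity is \eqref{gcr}. Theorem \ref{real} therefore gives a metric on $S^n$ with curvature in $C$ in which $\Sigma$ is totally geodesic, with normal connection $\nabla$ and ambient curvature $T$. By the second identity and \eqref{tau}, the second variation of area in the direction of a normal field $V$ is
$$Q(V)-2\tau\int|V|^2\,dA\ \ge\ \tau\int|V|^2\,dA .$$
So $\Sigma$ is strictly stable. \hfill$\square$ \vspace{3mm}

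\noindent{\bf Proof} (of Corollary \ref{kpos}): An isotropic curvature is twice the trace of $R$ on a two-dimensional subspace of $\wedge^2\R^n$. Thus $2$-positive operators lie in $C_{iso}$, and the last assertion follows from Theorem \ref{main}(i).

Let $k>2$, and let $C$ be the cone of $k$-positive operators with positive sectional curvature. This is a lower curvature condition. With the notation of Lemma \ref{alg}, consider $R=Y+Z-\sigma\,{\rm id}$ for small $\sigma>0$. It has the eigenvalue $-\sigma$ on $E$, and its other eigenvalues are at least $1-\sigma$. So it is $k$-positive when $\sigma$ is small. The nonzero elements of $E$ are self-dual and hence not decomposable. Therefore $Y+Z$ has positive sectional curvature, and so does $R$ when $\sigma$ is small. On the other hand, the isotropic curvature of $R$ on $e_1,\dots,e_4$ is $-4\sigma$. Thus $C\not\subset C_{iso}$, and Theorem \ref{main}(ii) applies. \hfill$\square$ \vspace{3mm}

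{\bf Remark:} The requirement that $C$ be preserved by adding nonnegative operators cannot be omitted from Theorem \ref{main}. The cone of negative sectional curvature is open and invariant and is not contained in $C_{iso}$, but it admits no minimal two-spheres at all. Our construction uses this requirement to make the curvature very large in the directions normal to $\Sigma$. For this reason it says nothing about two-sided pinching conditions.

\end{document}
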